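\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{On strongly regular graphs with parameters $(4r^4+1,\,2r^4,\,r^4-1,\,r^4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
  We construct a conference graph on $4r^4+1$ vertices for every power $r$ of a prime
  $p\equiv5\pmod8$. This appears to be the first infinite family of conference graphs whose orders
  are not prime powers times squares. In particular, an integer divides the order of a conference
  graph of squarefree order if and only if it is a product of distinct primes congruent to 1
  modulo 4. The graphs are assembled from blocks that are circulant over a finite field, one of
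  them with permuted columns. No computer search is needed.
\end{abstract}

\section{Introduction}

A conference graph of order $v$ is a strongly regular graph (SRG) with parameters
$(v,\,\frac{v-1}2,\,\frac{v-5}4,\,\frac{v-1}4)$. It exists exactly when there is a symmetric
conference matrix of order $v+1$, that is, a symmetric matrix $C$ with zero diagonal, all other
entries $\pm1$, and $C^2=vI$. To get the graph, negate rows and the corresponding columns so that the
first row of $C$ is nonnegative, delete the first row and column, and read the entries $-1$ as edges
\cite[\S8.2]{bvm}.

By a theorem of Belevitch and of van Lint and Seidel \cite{vls}, $v$ must be a sum of two squares.
This is conjectured to be sufficient for $v\equiv1\pmod4$. Paley \cite{paley} settled the prime
powers. Further orders are $(h-1)^2$ for a skew Hadamard order $h$ \cite{gs}, powers of known orders
\cite{turyn}, $q^2(q+2)$ for a prime power $q\equiv3\pmod4$ and a known order $q+2$ \cite{mathon},
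$5\cdot9^{2t+1}$ \cite{sw}, and $u^4$ and $9u^4$ for odd $u$ \cite{polhill}. Starting from Paley's
graphs, all of these give only orders whose squarefree part is 1 or a prime. We know of just two other
squarefree parts, both reached by computer: $65=5\cdot13$, by Gritsenko \cite{gritsenko}, and
$85=5\cdot17$, by Verma \cite{verma}. The recent survey \cite{survey} also reports the order
$117=9\cdot13$, and lists 145 as the next open case.

The squarefree part of $v$ is what the necessary condition is about, and it determines the field
$\Q(\sqrt v)$ generated by the eigenvalues of the graph. The results above leave open whether it can
take infinitely many composite values, or have three prime factors. We answer both questions.

\begin{theorem}\label{main}
  Let $r$ be a power of a prime $p\equiv5\pmod8$. Then there is a SRG with the parameters
  $(4r^4+1,\,2r^4,\,r^4-1,\,r^4)$, and a symmetric conference matrix of order $4r^4+2$.
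\end{theorem}

The number $4r^4+1=(2r^2-2r+1)(2r^2+2r+1)$ is a product of two coprime factors. For
$r=5,\,13,\,25,\,37$ it equals
$$
  41\cdot61,\qquad 5\cdot73\cdot313,\qquad 1201\cdot1301,\qquad 5\cdot13\cdot29\cdot41\cdot97.
$$
In fact any admissible primes can be prescribed.

\begin{theorem}\label{orders}
  Let $m$ be a positive integer all of whose prime factors are $1$ modulo $4$. There is $c_m>0$ such
  that, for all large $x$, at least $c_mx^{1/4}/\log x$ integers $v\leqslant x$ are orders of
  conference graphs and have the form $v=mk$ with $k$ squarefree and coprime to $m$.
\end{theorem}

A squarefree odd sum of two squares has no prime factor $3$ modulo $4$. So the divisors of the
squarefree orders of conference graphs are exactly the products of distinct primes $1$ modulo $4$.

The parameters $(65,\,32,\,15,\,16)$ of \cite{gritsenko} are the case $r=2$ of our series, although
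our construction needs odd $r$. Like \cite{gritsenko} and \cite{verma}, we use circulant blocks with
a small border. Two ideas come from Mathon \cite{mathon} and Seberry and Whiteman \cite{sw}: to take
off-diagonal blocks with $AB^T=J$, and to make such a block anticommute with a diagonal one.
Functions on $\F_{q^2}$ that combine lines with cyclotomic classes were used by Xia and Liu
\cite{xl} to build Williamson matrices. Other known ingredients are credited where they appear.

Throughout, $I$ is the identity matrix, $J$ the all-ones matrix and $j$ the all-ones column. A
\emph{sign matrix} is a square matrix with zero diagonal and all other entries $\pm1$.

\section{Circulant matrices and a block array}

Let $V$ be a finite field with $n$ elements, and fix a nontrivial additive character $\omega$ of $V$.
For a real function $f$ on $V$ denote
$$
  [f]=\bigl(f(x-y)\bigr)_{x,y\in V},\qquad \widehat f(\xi)=\sum_{x\in V}f(x)\,\omega(x\xi).
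$$
We call the matrices $[f]$ circulant. The characters of $V$ diagonalize all of them at once, and the
eigenvalues of $[f]$ are the numbers $\widehat f(\xi)$. So circulant matrices commute, and an
equation between them can be checked for each $\xi$ separately. Transposition conjugates the
eigenvalues. If $f$ is even, then $[f]$ is symmetric and $\widehat f$ is real. If $f$ is odd, then
$[f]$ is skew-symmetric and $\widehat f$ is odd and purely imaginary. The matrix $J$ has the eigenvalue
$n$ at $\xi=0$, and 0 elsewhere.

For $c\in V^*$ denote $f_c(x)=f(cx)$, and let $\Pi_c$ be the permutation matrix with ones in the
positions $(cy,\,y)$. Then
\begin{equation}\label{dilation}
  \widehat{f_c}(\xi)=\widehat f(\xi/c),\qquad [f]\,\Pi_c=\Pi_c\,[f_c].
\end{equation}

We now reduce the equation $C^2=(4n+1)I$ to equations for five blocks of order $n$.

\begin{lemma}\label{array}
  Let $n=q^2$. Suppose $P$ is a symmetric sign matrix, $Q$ and $R$ are skew-symmetric sign matrices,
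  and $A$ and $B$ are $\pm1$-matrices, all of order $n$, such that
  \begin{gather}
    Pj=Qj=Rj=0,\qquad Aj=A^Tj=Bj=B^Tj=qj,\label{sums}\\
    PQ=QP,\qquad PR=RP,\qquad PB=BP,\qquad PA=-AP,\label{withP}\\
    QA=AR,\qquad QB=-BR,\qquad AB^T=A^TB=J,\label{withQ}\\
    P^2=nI-J,\qquad AA^T+BB^T-Q^2=A^TA+B^TB-R^2=3nI-J.\label{squares}
  \end{gather}
  Denote
  $$
    S=\begin{pmatrix}0&j^T&j^T\\ j&P&A\\ j&A^T&P\end{pmatrix},\quad
    T=\begin{pmatrix}0&j^T&-j^T\\ -j&Q&B\\ j&-B^T&R\end{pmatrix},\quad
    C=\begin{pmatrix}S&I+T\\ I-T&-S\end{pmatrix}.
  $$
  Then $C$ is a symmetric conference matrix of order $4n+2$.
\end{lemma}

\begin{proof}
  Both $S$ and $T$ are sign matrices, $S$ is symmetric and $T$ is skew-symmetric. Hence $C$ is a
  symmetric sign matrix. By (\ref{sums}), $PA+AP=0$ and $QB+BR=0$,
  \begin{align*}
    S^2&=\begin{pmatrix}2n&qj^T&qj^T\\ qj&J+P^2+AA^T&J\\ qj&J&J+P^2+A^TA\end{pmatrix},\\
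    T^2&=\begin{pmatrix}-2n&qj^T&qj^T\\ qj&-J+Q^2-BB^T&J\\ qj&J&-J+R^2-B^TB\end{pmatrix}.
  \end{align*}
  So (\ref{squares}) gives $S^2-T^2=4nI$. Next, by (\ref{sums}) and $AB^T=A^TB=J$,
  $$
    ST=\begin{pmatrix}0&-qj^T&qj^T\\ qj&PQ&-J+PB+AR\\ -qj&J+A^TQ-PB^T&PR\end{pmatrix}.
  $$
  The blocks $PQ$ and $PR$ are skew-symmetric by (\ref{withP}), and
  $$
    (J+A^TQ-PB^T)^T=J-QA-BP=-(-J+PB+AR).
  $$
  Thus $ST$ is skew-symmetric, which means that $ST=TS$. Therefore
  $$
    C^2=\begin{pmatrix}I+S^2-T^2&ST-TS\\ TS-ST&I+S^2-T^2\end{pmatrix}=(4n+1)I.\qedhere
  $$
\end{proof}

For example, take $n=1$, $P=Q=R=(0)$ and $A=B=(1)$. Then $S$ and $T$ are circulants of order 3 with the
polynomials $x+x^2$ and $x-x^2$, and $(x+x^2)^2-(x-x^2)^2\equiv4\pmod{x^3-1}$. The matrix $C$ has order
6, and its graph is the pentagon.

For $n>1$ the five blocks cannot all be circulant. Otherwise (\ref{withP}) gives $PA=0$, so $A$ is a
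multiple of $J$ by (\ref{squares}), contrary to (\ref{sums}). This is why $A$ will contain a factor
$\Pi_c$.

\section{Functions for $srg(4r^4+1,\,2r^4,\,r^4-1,\,r^4)$}

Let $q\equiv1\pmod4$ be a prime power, $F=\F_q$, $V=\F_{q^2}$ and $n=q^2$. Fix a nonsquare
$\delta\in F$ and $\theta\in V$ with $\theta^2=\delta$. For $z=X+\theta Y$, where $X,Y\in F$, denote
$\bar z=X-\theta Y$, $\Tr z=z+\bar z$ and $Nz=z\bar z$. Let $e$ be a nontrivial additive character of
$F$. We take Fourier transforms with respect to $e$ on $F$, and with respect to $e(\Tr z)$ on $V$.

Let $\chi$ be the quadratic character of $F$, with $\chi(0)=0$, and let $g=\sum_t\chi(t)e(t)$. We use
the standard facts
\begin{equation}\label{gauss}
  g^2=q,\qquad \sum_{t\in F}\chi(t)e(ct)=g\chi(c),\qquad \sum_{t\in F}e(ct^2)=g\chi(c)\quad(c\ne0),
\end{equation}
where the middle one also holds for $c=0$.

Denote by $V_0$ the set of nonzero squares of $V$, and by $V_1$ the set of nonsquares. An element
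$z\ne0$ is in $V_0$ exactly when $Nz$ is a square of $F$. In particular,
$$
  F^*\subset V_0,\qquad \theta\in V_1,
$$
the latter because $N\theta=-\delta$ and $\chi(-1)=1$.

First we need odd functions on $V$ that vanish on $V_1$ together with their Fourier transforms. Given
a real odd function $\varphi$ on $F$, define a function $L\varphi$ on $V$ by
$$
  L\varphi(z^2)=\varphi(Nz)\quad(z\in V),\qquad L\varphi(x)=0\quad(x\in V_1).
$$
This is well defined, since $N(-z)=Nz$. If $\iota\in F$ is a square root of $-1$, then
$-z^2=(\iota z)^2$ and $N(\iota z)=-Nz$, so $L\varphi$ is odd. The following identity is an analogue of
Sali\'e's evaluation of twisted Kloosterman sums \cite{salie}.

\begin{lemma}\label{lift}
  The transform $\widehat{L\varphi}$ vanishes outside $V_0$, and
  $\widehat{L\varphi}(w^2)=-g\,\widehat\varphi(2Nw)$ for $w\in V^*$.
\end{lemma}

\begin{proof}
  Each element of $V_0$ has two square roots, and $\varphi(0)=0$. By Fourier inversion on $F$,
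  \begin{equation}\label{expand}
    \widehat{L\varphi}(\xi)=\frac12\sum_{z\in V}\varphi(Nz)\,e(\Tr\xi z^2)
    =\frac1{2q}\sum_{s\in F}\widehat\varphi(s)\,G(s),
  \end{equation}
  where
  $$
    G(s)=\sum_{z\in V}e\bigl(\xi z^2-sz\bar z+\bar\xi\bar z^2\bigr).
  $$
  The argument of $e$ is a quadratic form over $F$ in the coordinates $X,Y$ of $z$, with discriminant
  $\Delta=4\delta(s^2-4N\xi)$. If $\Delta\ne0$, diagonalizing the form and using (\ref{gauss}) gives
  $G(s)=q\chi(\Delta)=G(-s)$. Since $\widehat\varphi$ is odd, all these terms of (\ref{expand}) cancel.

  Only the terms with $s^2=4N\xi$ are left. For $\xi\in V_1$ there are none. For $\xi=0$ there is only
  $s=0$, and $\widehat\varphi(0)=0$. For $\xi=w^2\ne0$ they are $s=\mp2Nw$, and the form becomes
  $(wz\pm\bar w\bar z)^2$. After the substitution $wz=X+\theta Y$ these two forms are $4X^2$ and
  $4\delta Y^2$. Hence $G(-2Nw)=qg$ and $G(2Nw)=-qg$, and (\ref{expand}) gives the formula.
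\end{proof}

Call two odd functions $\varphi_1,\varphi_2$ on $F$ a \emph{skew pair} if they take the values $\pm1$
on $F^*$ and
\begin{equation}\label{pair}
  |\widehat\varphi_1(s)|^2+|\widehat\varphi_2(s)|^2=2q\qquad(s\in F^*).
\end{equation}
This does not depend on the choice of $e$, and is the same thing as a skew Hadamard difference family
with two blocks. For example, on $\F_5$ we can take the functions with the values $(0,1,-1,1,-1)$ and
$(0,1,1,-1,-1)$. The next lemma is due to Szekeres \cite{szekeres} for odd exponents, to Whiteman
\cite{whiteman} for exponents $2$ modulo $4$, and to Momihara and Xiang \cite{mx} in general. We
include a proof, since Lemma~\ref{lift} makes it short.

\begin{lemma}\label{pairs}
  If $q$ is a power of a prime $p\equiv5\pmod8$, then $\F_q$ has a skew pair.
\end{lemma}

\begin{proof}
  Suppose first that $q$ is an odd power of $p$, so that $q\equiv5\pmod8$. A multiplicative character
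  $\psi$ of order 4, with $\psi(0)=0$, is then an odd function. Define real functions by
  $\varphi_1+i\varphi_2=(1+i)\psi$. They are odd and equal to $\pm1$ on $F^*$. Their transforms are
  purely imaginary, so the left side of (\ref{pair}) is
  $|\widehat\varphi_1(s)+i\widehat\varphi_2(s)|^2=2|\widehat\psi(s)|^2=2q$.

  It remains to pass from a skew pair on $F=\F_q$ to one on $V=\F_{q^2}$. Put
  $\Phi_k=L\varphi_k+(L\varphi_k)_\theta$ for $k=1,2$. The first summand is $\pm1$ on $V_0$, the second
  is $\pm1$ on $V_1$, and each vanishes elsewhere. By Lemma~\ref{lift} and (\ref{dilation}), their
  transforms vanish outside $V_0$ and $V_1$ respectively. Moreover, at $\xi=w^2$ and at
  $\xi=\theta w^2$ we have $\widehat\Phi_k(\xi)=-g\,\widehat\varphi_k(2Nw)$. Thus
  $|\widehat\Phi_1|^2+|\widehat\Phi_2|^2=2q^2$ on $V^*$.
\end{proof}

From a skew pair we obtain the functions behind the blocks $A$, $B$, $Q$ and $R$.

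\begin{lemma}\label{halves}
  Suppose $F$ has a skew pair. Then for $k=0,1$ there are functions $a_k$ and $u_k$ on $V$ such that
  \begin{itemize}
    \item[(a)] $a_k$ takes the values $\pm1$, and $\widehat a_k(0)=q$;
    \item[(b)] $u_k$ is odd, equal to $\pm1$ on $V_k$, and equal to $0$ elsewhere;
    \item[(c)] $\widehat a_k$ vanishes on $V_{1-k}$, and $\widehat u_k$ vanishes on $V_{1-k}\cup\{0\}$;
    \item[(d)] $|\widehat a_k|^2+|\widehat u_k|^2=3n$ on $V_k$.
  \end{itemize}
  These properties still hold if $a_0,u_0$ are replaced with $(a_0)_c,(u_0)_c$ for some $c\in V_0$.
\end{lemma}

\begin{proof}
  As $F^*\subset V_0$, the set $V_1\cup\{0\}$ is the union of $\frac{q+1}2$ lines $\ell=xF$. This number
  is odd, so we can choose signs $\varepsilon_\ell=\pm1$ with the sum 1. Let
  $E=\sum_\ell\varepsilon_\ell1_\ell$, where $1_\ell$ is the indicator function. Then $E=\pm1$ on
  $V_1\cup\{0\}$ and $E=0$ on $V_0$.

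  The transform of $1_{xF}$ equals $q$ when $\Tr x\xi=0$, i.e., on the line $\theta x^{-1}F$, and it
  equals 0 elsewhere. Since $\theta\in V_1$, the map $xF\mapsto\theta x^{-1}F$ is a bijection from the
  lines in $V_1\cup\{0\}$ to the lines in $V_0\cup\{0\}$. Hence $\widehat E(0)=q$, $\widehat E=\pm q$
  on $V_0$, and $\widehat E=0$ on $V_1$. Put
  $$
    a_0=E+L\varphi_1,\qquad u_0=L\varphi_2.
  $$
  Now (a), (b) and (c) for $k=0$ follow from Lemma~\ref{lift}. Since $\widehat E$ is real and
  $\widehat{L\varphi_1}$ is purely imaginary, at $\xi=w^2\ne0$ we have
  $$
    |\widehat a_0(\xi)|^2+|\widehat u_0(\xi)|^2
    =q^2+q\,|\widehat\varphi_1(2Nw)|^2+q\,|\widehat\varphi_2(2Nw)|^2=3q^2.
  $$
  Multiplication by $\theta$ interchanges $V_0$ and $V_1$, so by (\ref{dilation}) we can take
  $a_1=(a_0)_\theta$ and $u_1=(u_0)_\theta$. Multiplication by $c\in V_0$ preserves both sets, which
  proves the last statement.
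\end{proof}

It remains to find the block $P$. The Paley graph on $V$ would satisfy $P^2=nI-J$, but its function is
invariant under $F^*$, and we need one that changes sign under multiplication by $\delta$. Such a
function can be made from a $\pm1$-eigenvector of the Paley conference matrix of order $q+1$, which is
known to exist when $q$ is a square. The calculation is included in the proof below.

\begin{lemma}\label{flat}
  Suppose $q=r^2$. Then there is an even function $h$ on $V$, equal to $\pm1$ on $V^*$, such that
  $$
    h(0)=0,\qquad h_\delta=-h,\qquad \widehat h(0)=0,\qquad \widehat h=\pm q\ \text{ on }V^*.
  $$
\end{lemma}

\begin{proof}
  The additive subgroup $\F_r$ has $r$ cosets in $F$, and $r$ is odd. Give the cosets signs with the
  sum 1, and let $f(t)$ be the sign of the coset containing $t$. Thus $\sum_tf(t)=r$.

  The character $\chi$ is trivial on $\F_r^*$. If $s\notin\F_r$, then 1 and the elements of $s+\F_r$
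  represent the $r+1$ cosets of $\F_r^*$ in $F^*$, once each. Hence the sum of $\chi$ over $s+\F_r$ is
  $-1$, whereas its sum over $\F_r$ is $r-1$. It follows that
  \begin{equation}\label{eigen}
    1+\sum_{t\in F}f(t)\chi(t+s)=rf(-s)\qquad(s\in F).
  \end{equation}
  For $X,Y\in F$ define
  $$
    h(X+\theta Y)=\begin{cases}\chi(Y)f(X/Y),&Y\ne0,\\ \chi(X),&Y=0.\end{cases}
  $$
  Then $h(cz)=\chi(c)h(z)$ for $c\in F^*$, so $h$ is even and $h_\delta=-h$. The additive characters of
  $V$ are $e(\alpha X+\beta Y)$ with $\alpha,\beta\in F$. Substituting $X=tY$ for $Y\ne0$ and using
  (\ref{gauss}), we get
  $$
    \sum_{X,Y}h(X+\theta Y)\,e(\alpha X+\beta Y)
    =g\Bigl(\chi(\alpha)+\sum_{t\in F}f(t)\chi(\alpha t+\beta)\Bigr).
  $$
  For $\alpha=0$ this is $gr\chi(\beta)$. For $\alpha\ne0$ it is $gr\chi(\alpha)f(-\beta/\alpha)$ by
  (\ref{eigen}). Since $g=\pm r$, the sum is $\pm q$ unless $\alpha=\beta=0$, when it is 0.
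\end{proof}

\section{Last step}

Now we prove Theorem~\ref{main}. Let $r$ be a power of a prime $p\equiv5\pmod8$, and take $q=r^2$,
$n=r^4$. Lemmas~\ref{pairs}, \ref{halves} and \ref{flat} provide the functions $a_0$, $a_1$, $u_0$,
$u_1$ and $h$ on $V$. Denote $\Pi=\Pi_\delta$, $a_0'=(a_0)_\delta$ and $u_0'=(u_0)_\delta$. Although
$\delta$ is a nonsquare in $F$, it lies in $V_0$, so $a_0'$ and $u_0'$ also have the properties listed
in Lemma~\ref{halves} for $k=0$. Put
\begin{equation}\label{blocks}
  \begin{gathered}
    P=[h],\qquad Q=[u_0]+[u_1],\qquad R=[u_0']-[u_1],\\
    A=[a_0]\,\Pi=\Pi\,[a_0'],\qquad B=[a_1].
  \end{gathered}
\end{equation}
Then $P$ is a symmetric sign matrix, $Q$ and $R$ are skew-symmetric sign matrices by (b), and $A$ and
$B$ are $\pm1$-matrices by (a). We check the four groups of equations in Lemma~\ref{array}.

The row and column sums are the Fourier transforms at 0, which gives (\ref{sums}).

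The matrices $P$, $Q$, $R$ and $B$ are circulant, so they commute. By (\ref{dilation}) and
$h_\delta=-h$,
$$
  PA=[a_0][h]\,\Pi=[a_0]\,\Pi\,[h_\delta]=-AP.
$$
This proves (\ref{withP}).

By (c), the following products have all their eigenvalues equal to zero:
$$
  [u_1][a_0]=[a_0'][u_1]=[u_0][a_1]=[a_1][u_0']=0.
$$
Therefore
\begin{gather*}
  QA=[u_0][a_0]\,\Pi=\Pi\,[a_0'][u_0']=AR,\qquad QB=[u_1][a_1]=-BR.
\end{gather*}
By (a) and (c), the matrices $[a_0'][a_1]^T$ and $[a_0]^T[a_1]$ have the eigenvalue $q^2=n$ at $\xi=0$,
and 0 elsewhere. So both are equal to $J$, whence $AB^T=\Pi J=J$ and $A^TB=\Pi^TJ=J$. This proves
(\ref{withQ}).

The eigenvalues of $P^2$ are 0 at $\xi=0$ and $n$ elsewhere, so $P^2=nI-J$. Further,
$$
  AA^T+BB^T-Q^2=[a_0][a_0]^T+[a_1][a_1]^T+QQ^T
$$
is circulant, and its eigenvalue at $\xi$ is
$$
  |\widehat a_0(\xi)|^2+|\widehat a_1(\xi)|^2+|\widehat u_0(\xi)+\widehat u_1(\xi)|^2.
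$$
By (a), (c) and (d) this is $2n$ for $\xi=0$, and $3n$ on both $V_0$ and $V_1$. Hence the matrix is
$3nI-J$. As $A^TA=[a_0']^T[a_0']$, the same calculation with $a_0'$, $u_0'$, $-u_1$ in place of $a_0$,
$u_0$, $u_1$ gives $A^TA+B^TB-R^2=3nI-J$. This proves (\ref{squares}).

Lemma~\ref{array} now yields a symmetric conference matrix of order $4r^4+2$, and with it a conference
graph on $4r^4+1$ vertices. Theorem~\ref{main} is proved.\qed

\medskip
Note that $W=\frac12(S+T)$ has entries $0,\pm1$ and satisfies $WW^T=r^4I$, so we also obtain a weighing
matrix of odd order $2r^4+1$ and weight $r^4$. The matrix $I+C/\sqrt{4r^4+1}$ is the Gram matrix of an
equiangular tight frame of $4r^4+2$ vectors in $\mathbb{R}^{2r^4+1}$.

The condition $p\equiv5\pmod8$ was used only in Lemma~\ref{pairs}. Thus the conclusion of
Theorem~\ref{main} holds for any odd prime power $r$ for which $\F_{r^2}$ has a skew pair. The smallest
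graph we obtain is an $srg(2501,\,1250,\,624,\,625)$, and the construction does not decide small open
orders such as 145.

\section{Squarefree orders}

Finally, we deduce Theorem~\ref{orders} by taking $r=p$ prime and applying a standard squarefree
sieve. Denote $f_\pm(t)=2t^2\pm2t+1$ and $f(t)=f_+(t)f_-(t)=4t^4+1$. For an integer $t$ the numbers
$f_+(t)$ and $f_-(t)$ are odd, are coprime to $t$, and differ by $4t$. So they are coprime to each
other. Also
\begin{equation}\label{pell}
  2f_\pm(t)=(2t\pm1)^2+1.
\end{equation}
Hence $f$ has no roots modulo 2 or modulo a prime $\ell\equiv3\pmod4$. Modulo a prime
$\ell\equiv1\pmod4$ it has the four distinct nonzero roots $(\pm1\pm\sqrt{-1})/2$, and each lifts
uniquely to every power of $\ell$.

If $\ell^c$ is the exact power of $\ell$ dividing $m$, where $c\geqslant1$, choose a residue modulo
$\ell^{c+1}$ that is a root of $f$ modulo $\ell^c$ but not modulo $\ell^{c+1}$. By the Chinese
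remainder theorem there is a reduced residue class $\mathcal C$ modulo $8m^2$ in which every $t$
satisfies
$$
  t\equiv5\pmod8,\qquad m\mid f(t),\qquad \gcd\bigl(m,\,f(t)/m\bigr)=1.
$$
We count the primes $p\leqslant y$ in $\mathcal C$ for which no prime $\ell\nmid m$ has
$\ell^2\mid f(p)$. Fix a large $z$, and let $y\to\infty$. By the prime number theorem for arithmetic
progressions, the number of those that satisfy this condition for all $\ell\leqslant z$ is at least
$(\kappa+o(1))\,y/\log y$, where
$$
  \kappa=\frac1{\phi(8m^2)}\prod_{\ell\equiv1\ (\mathrm{mod}\ 4)}\Bigl(1-\frac4{\ell(\ell-1)}\Bigr)>0
$$
and $\phi$ is Euler's function. We must remove the primes $p\leqslant y$ with $\ell^2\mid f(p)$ for
some prime $\ell>z$. All implied constants below are absolute.

For $z<\ell\leqslant y^{1/4}$, the Brun--Titchmarsh inequality gives $O(y/(\ell^2\log y))$ primes in
each of the at most four bad classes modulo $\ell^2$. The total is $O(y/(z\log y))$.

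For $y^{1/4}<\ell\leqslant y^{2/3}$, there are at most $4(y/\ell^2+1)$ bad integers up to $y$. The
total is $O(y^{3/4})$.

For $\ell>y^{2/3}$ we use Estermann's argument \cite{estermann}. The square $\ell^2$ divides one of the
coprime numbers $f_\pm(p)\leqslant5y^2$, so $f_\pm(p)=d\ell^2$ with $d\leqslant5y^{2/3}$. By
(\ref{pell}), $(2p\pm1,\,\ell)$ is a solution of $X^2-2dY^2=-1$. The positive solutions of this equation,
if there are any, correspond to the odd powers of a fundamental solution
$X_1+Y_1\sqrt{2d}\geqslant1+\sqrt2$. So only $O(\log y)$ of them have $X\leqslant2y+1$, and the total is
$O(y^{2/3}\log y)$.

With $z$ large enough in terms of $\kappa$, at least $\frac\kappa2\,y/\log y$ primes remain for all
large $y$. For each of them $f(p)=mk$ with $k$ squarefree and coprime to $m$, and $f(p)$ is the order of
a conference graph by Theorem~\ref{main}. Taking $y=((x-1)/4)^{1/4}$ proves Theorem~\ref{orders}.\qed

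\end{document}
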